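\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\Cm}{\operatorname{C}}
\newcommand{\Zc}{\operatorname{Z}}
\newcommand{\Nuc}{\operatorname{Nuc}}
\newcommand{\Mlt}{\operatorname{Mlt}}

\title{On Doro's conjecture and the commutative center of Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We disprove Doro's conjecture by constructing a countable Moufang loop of exponent $3$ with trivial nucleus and nonnormal commutative center. We also prove that the conjecture is true for finitely generated loops: the commutative center of an $n$-generator Moufang loop lies in the $(n+1)$st term of the upper central series. As an application, we show that a Moufang loop of order $m$ with nonnormal commutative center exists if and only if $3^8$ divides $m$.

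{\sc Keywords:} Moufang loop, commutative center, nucleus, normal subloop, Doro's conjecture

{\sc MSC2020:} 20N05
\end{abstract}
\maketitle

\section{Introduction}

A loop $M$ is called {\em Moufang} if it satisfies one, hence all, of the identities
\begin{equation}\label{mi}
(xy)(zx)=(x(yz))x,\quad ((xy)x)z=x(y(xz)),\quad ((zx)y)x=z(x(yx)).
\end{equation}
By Moufang's theorem, three elements of $M$ that associate in some order generate a group. In particular, any two elements do. We refer to \cite{bruck,pf} for the basic theory.

The {\em commutative center} (or {\em commutant}) and the {\em nucleus} of $M$ are the characteristic subloops
\begin{align*}
\Cm(M)&=\{c\in M\mid cx=xc\ \text{for all}\ x\in M\},\\
\Nuc(M)&=\{a\in M\mid (ax)y=a(xy)\ \text{for all}\ x,y\in M\}.
\end{align*}
Their intersection is the center $\Zc(M)$. The upper central series is denoted by $1=\Zc_0(M)\leqslant\Zc_1(M)\leqslant\ldots$ The following conjecture is due to S.\,Doro \cite{dor}.

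\begin{conjecture}
The commutative center of a Moufang loop with trivial nucleus is a normal subloop.
\end{conjecture}

It was claimed in \cite{gag} that $\Cm(M)$ is always normal. A.\,Grishkov and A.\,Zavarnitsine \cite{gz} refuted this with two series of examples, the smallest of which has order $3^8$, and so reopened the conjecture. Conditions for the normality of $\Cm(M)$ were then studied by P.\,Cs\"org\H{o} \cite{cs22} and J.\,D.\,Phillips \cite{ph}. Cs\"org\H{o} also proved that $\Cm(M)\ne1$ implies $\Zc(M)\ne1$ if $M$ has odd order \cite{cs13}, and that, for a finite $M$ with trivial nucleus, $\Cm(M)$ is normal only if it is trivial \cite{csd}.\footnote{The results of \cite{cs13,csd} are quoted from memory. They are not used in our proofs.}

Here we settle the conjecture. It is false in general: there is a countable, locally finite Moufang loop of exponent $3$ whose nucleus is trivial and whose commutative center is not normal (Proposition~\ref{counter}). On the other hand, no counterexample is finitely generated. We prove that
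$$
\Cm(M)\leqslant \Zc_{n+1}(M)
$$
for every Moufang loop $M$ with $n$ generators (Proposition~\ref{hyper}). Thus, a finitely generated Moufang loop with trivial center has trivial commutative center, which extends the result of \cite{cs13} to all finite loops and beyond. Finally, we show that the orders of finite Moufang loops with nonnormal commutative center are precisely the multiples of $3^8$ (Proposition~\ref{orders}). In particular, the example of order $3^8$ from \cite{gz} is smallest possible.

\section{Motivation}

The commutator and the associator in a Moufang loop are defined by $xy=(yx)[x,y]$ and $(xy)z=(x(yz))(x,y,z)$. As observed in \cite{gz}, to show that $\Cm(M)$ is not normal it suffices to find $c\in\Cm(M)$ and $x,y\in M$ with $(c,x,y)\notin\Cm(M)$.

Our counterexample rests on the fact that isotopy preserves the nucleus but may destroy commutativity.

\begin{lemma}\label{iso}
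Let $Q$ be a commutative Moufang loop, let $k\in Q$, and put $p\circ q=(pk^{-1})(kq)$. Then $L=(Q,\circ)$ is a Moufang loop, $\Nuc(L)\cong\Nuc(Q)$, and $k\in\Cm(L)$.
\end{lemma}
\begin{proof}
Clearly, $L$ is a loop isotopic to $Q$. Loop isotopes of Moufang loops are Moufang, and isotopic loops have isomorphic nuclei \cite[Chapters III, IV]{pf}. Also, $k\circ q=kq=qk=q\circ k$.
\end{proof}

We apply this in the next section to a loop $Q$ with trivial nucleus.

\section{A loop with trivial nucleus}\label{example}

Let $V$ be a vector space of countably infinite dimension over $\mathbb{F}_3$, and let $A$ be the even part of the exterior algebra of $V$. On $Q=V\oplus A$, consider the multiplication
$$
(a,x)(b,y)=(a+b,\ x+y+(x-y)ab).
$$
This construction is due to Bruck \cite[Chapter VIII]{bruck}. For $p=(a,x)$, $q=(b,y)$, $r=(d,z)$, put $J(p,q,r)=x\,bd+y\,da+z\,ab$.

\begin{lemma}\label{bruck}
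$Q$ is a commutative Moufang loop, $\Nuc(Q)$ is trivial, and
\begin{equation}\label{ass}
(pq)r=p(qr)+(0,J(p,q,r)).
\end{equation}
\end{lemma}
\begin{proof}
The multiplication is commutative with identity $(0,0)$. Since $1-ab$ is invertible in $A$, it defines a loop. The second components of $p(qr)$ and $(pq)r$ are
\begin{align*}
&x+y+z+(y-z)bd+(x-y-z)(ab+ad),\\
&x+y+z+(x-y)ab+(x+y-z)(ad+bd),
\end{align*}
which gives (\ref{ass}). Both $p^2(qr)$ and $(pq)(pr)$ are equal to
$$
(2a+b+d,\ 2x+y+z+(y-z)bd+(x+y+z)(ab+ad)),
$$
so $Q$ is Moufang. Let $p\in\Nuc(Q)$. Taking $q=(0,1)$, $r=(d,0)$ in (\ref{ass}), we get $da=0$ for all $d\in V$, so $a=0$. Taking $q=(b,0)$, $r=(d,0)$, we get $x\,bd=0$ for all $b,d\in V$. As $\dim V$ is infinite, $x=0$.
\end{proof}

Fix a nonzero $e\in V$ and let $L$ be the loop from Lemma~\ref{iso} with $k=(e,1)$. We have $pk^{-1}=(a-e,\ x-1-(x+1)ae)$, whence $J(pk^{-1},k,q)=x\,eb+ba+y\,ae$. By (\ref{ass}), $p\circ q=pq-(0,J(pk^{-1},k,q))$. Thus, the multiplication in $L$ is
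\begin{equation}\label{mult}
(a,x)\circ(b,y)=(a+b,\ x+y+(1+x-y)ab+x\,be+y\,ea).
\end{equation}

\begin{proposition}\label{counter}
$L$ is a countable, locally finite Moufang loop of exponent $3$. Its nucleus is trivial and $\Cm(L)$ is not normal in $L$.
\end{proposition}
\begin{proof}
By Lemmas \ref{iso} and \ref{bruck}, $L$ is Moufang, $\Nuc(L)$ is trivial, and $k\in\Cm(L)$. By (\ref{mult}), $p\circ p=2p$ and $2p\circ p=0$. Every finite subset of $L$ lies in the finite subloop built in the same way from a finite-dimensional subspace of $V$ containing $e$.

Choose $a,b,d\in V$ so that $e,a,b,d$ are linearly independent, and put $p=(a,0)$, $q=(b,0)$. Then $p\circ q=(a+b,ab)$, $k\circ p=(e+a,1+ea)$, and
\begin{align*}
k\circ(p\circ q)&=(e+a+b,\ 1+ea+eb+ab),\\
(k\circ p)\circ q&=(e+a+b,\ 1+ea+eb+2ab).
\end{align*}
Hence, the associator $(k,p,q)$ in $L$ equals $(0,ab)$. It is not in $\Cm(L)$, because
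$$
(0,ab)\circ(d,0)=(d,\ ab+abde)\ne(d,\ ab-abde)=(d,0)\circ(0,ab).
$$
Therefore, $\Cm(L)$ is not normal.
\end{proof}

\begin{corollary}
Doro's conjecture is false.
\end{corollary}

\section{Translations and cubes}

Let $M$ be an arbitrary Moufang loop. Mappings act on the right, and in groups we write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The translations $L_x\colon y\mapsto xy$ and $R_x\colon y\mapsto yx$ generate the multiplication group $G=\Mlt(M)$. The elements of $G$ that fix $1$ are the {\em inner mappings}, and a subloop is normal iff it is invariant under them. An equivalence relation on $M$ that is invariant under $G$ is a congruence, i.\,e. its classes are the cosets of a normal subloop.

Note that $L_x$ commutes with $R_x$, and that $L_x^i=L_{x^i}$, $R_x^i=R_{x^i}$. Put $B_x=L_xR_x$, $T_x=L_x^{-1}R_x$, and $y^x=yT_x$. The identities (\ref{mi}) can be written as
\begin{equation}\label{tr}
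L_{xy}=R_x^{-1}L_yB_x=B_yL_xR_y^{-1},\qquad R_{xy}=L_y^{-1}R_xB_y=B_xR_yL_x^{-1}.
\end{equation}
It follows that
\begin{equation}\label{conj}
\begin{aligned}
L_{xa}L_{xb}^{-1}&=(L_aL_b^{-1})^{R_x},&\qquad L_{ax}L_{bx}^{-1}&=(L_aL_b^{-1})^{B_x^{-1}},\\
R_{ax}R_{bx}^{-1}&=(R_aR_b^{-1})^{L_x},& R_{xa}R_{xb}^{-1}&=(R_aR_b^{-1})^{B_x^{-1}},
\end{aligned}
\end{equation}
and, since $L_xB_x=T_xL_x^3$, that
\begin{equation}\label{tx}
R_{y^x}=R_y^{\,T_xL_x^3}.
\end{equation}

Fix $c\in\Cm(M)$ and put $\theta=L_c=R_c$ and $\alpha_x=[\theta,R_x]$. The next lemma collects essentially known facts, cf. \cite[Chapter VII]{bruck}.

\begin{lemma}\label{alpha}
For all $x,y\in M$, the following hold:
\begin{enumerate}
\item[$(i)$] $\alpha_x=[\theta,L_x]$ is an automorphism of $M$ that commutes with $\theta$, $L_x$, $R_x$, and fixes $c$ and $x$;
\item[$(ii)$] $\alpha_{x^{-1}}=\alpha_x^{-1}$, $\alpha_{x^3}=\alpha_x^3=1$, and $c^3\in\Zc(M)$;
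\item[$(iii)$] $(cy)x=c((y\alpha_x)x)$ and $x(cy)=c(x(y\alpha_x))$;
\item[$(iv)$] $y\alpha_x=y$ iff $\langle c,x,y\rangle$ is a group. In particular, $\alpha_x$ fixes all cubes.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ By (\ref{mi}), the triples $(L_x,R_x,B_x)$ and $(\theta,\theta,\theta^2)$ are autotopisms of $M$. Hence, so is their commutator $([\theta,L_x],[\theta,R_x],[\theta^2,B_x])$. Its components fix the abelian group $\langle c,x\rangle$ pointwise. An autotopism whose components fix $1$ has three equal components, so they all equal the automorphism $\alpha_x$. As $\alpha_x$ fixes $c$ and $x$, it commutes with the corresponding translations.

$(ii)$ By $(i)$, the group $\langle\theta,L_x,R_x\rangle$ is nilpotent of class at most $2$. Therefore, $\alpha_{x^i}=\alpha_x^i$ and $\alpha_x=[\theta^2,L_xR_x]=\alpha_x^4$. Also, $[\theta^3,L_x]=[\theta^3,R_x]=\alpha_x^3=1$ for all $x$, so $c^3$ is central.

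$(iii)$ These are the equalities $\theta R_x=\alpha_xR_x\theta$ and $\theta L_x=\alpha_xL_x\theta$.

$(iv)$ The first claim follows from $(iii)$ and Moufang's theorem. Since $\alpha_{y^3}=1$, the subloop $\langle c,x,y^3\rangle$ is a group, and so $\alpha_x$ fixes $y^3$.
\end{proof}

Denote by $M^3$ the smallest normal subloop of $M$ containing all cubes, and by $K$ the normal closure in $G$ of all $L_x^3$ and $R_x^3$. The following lemma is the key to our positive results.

\begin{lemma}\label{key}
Let $N$ be the smallest normal subloop of $M$ containing $c$, and let $a\equiv b\pmod N$. Then
\begin{enumerate}
\item[$(i)$] $R_h\in K$ for all $h\in M^3$;
\item[$(ii)$] $L_aL_b^{-1}$ and $R_aR_b^{-1}$ centralize $K$;
\item[$(iii)$] if $c^3=1$ then $a^3=b^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a normal subgroup $X$ of $G$, call $u,v\in M$ equivalent if both $L_uL_v^{-1}$ and $R_uR_v^{-1}$ lie in $X$. By (\ref{conj}), this relation is $G$-invariant, hence a congruence. Taking $X=K$, we obtain $(i)$.

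$(ii)$ Taking for $X$ the centralizer of $K$, we see that it suffices to show that $\theta$ centralizes $K$. The mappings $R_x$ and $B_x$ generate $G$. So, by (\ref{conj}), every conjugate of $L_y=L_yL_1^{-1}$ has the form $L_uL_v^{-1}=L_z^{R_v}$, where $z=v^{-1}u$. Thus, every conjugate of $L_y^3$ has the form $L_{z^3}^{R_v}$. Now, $\theta$ commutes with $L_{z^3}$, because $\alpha_{z^3}=1$. The automorphism $\alpha_v$ also commutes with $L_{z^3}$, because it fixes $z^3$. Hence, $\theta^{R_v^{-1}}=\theta\alpha_v^{-1}$ commutes with $L_{z^3}$, that is, $\theta$ commutes with $L_{z^3}^{R_v}$. The same argument in the opposite loop applies to the conjugates of $R_y^3$.

$(iii)$ Write $u\approx v$ if $(L_uL_d^{-1})^3=(L_vL_d^{-1})^3$ for all $d\in M$. Again by (\ref{conj}), this is a congruence. In the group $\langle\theta,L_d\rangle$ of class at most $2$, we have $(\theta L_d^{-1})^3=\theta^3L_d^{-3}\alpha_d^3=L_d^{-3}$. Hence $c\approx1$, and so $a\approx b$. Taking $d=1$ gives $a^3=b^3$.
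\end{proof}

\section{Finitely generated loops}

We will use the Bruck--Slaby theorem \cite[Theorem VIII.10.1]{bruck}: {\em a commutative Moufang loop generated by $r\geqslant2$ elements is centrally nilpotent of class at most $r-1$}.

We also need the following facts about groups with triality, see \cite{dor} and \cite[Section 4]{gz}. For every Moufang loop $Q$, there is a group $\Gamma$ acted on by $S=\langle\rho,\sigma\mid\rho^3=\sigma^2=(\rho\sigma)^2=1\rangle$ such that $Q=\{g^{-1}g^\sigma\mid g\in\Gamma\}$ with the loop multiplication
$$
p.q=p^{-\rho}qp^{-\rho^2}=q^{-\rho^2}pq^{-\rho}.
$$
For $q\in Q$, we have $q^\sigma=q^{-1}$, the elements $q,q^\rho,q^{\rho^2}$ pairwise commute and have product $1$, and the powers of $q$ in $Q$ and in $\Gamma$ coincide.

The proof of the next lemma uses the classical passage from Fischer groups to commutative Moufang loops \cite[Chapter I]{man}. For the Burnside problem for Moufang loops of exponent $3$, see \cite{nagy}.

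\begin{lemma}\label{exp3}
A Moufang loop $Q$ of exponent $3$ generated by $m\geqslant1$ elements is centrally nilpotent of class at most $m$.
\end{lemma}
\begin{proof}
Let $E$ be the conjugacy class of $\sigma$ in $\Gamma\rtimes S$. Since $\sigma^\Gamma=Q\sigma$, we have $E=Q\sigma\cup(Q\sigma)^\rho\cup(Q\sigma)^{\rho^2}$. We claim that $(ed)^3=1$ for all $d,e\in E$. After conjugation by a power of $\rho$ and then by an element of $\Gamma$, we may assume that $e=q\sigma$ and $d=\sigma\rho^j$, where $q\in Q$. Then $(ed)^3=qq^{\rho^{-j}}q^{\rho^{-2j}}$. This equals $1$ for $j=0$ by the assumption on the exponent, and for $j=1,2$ by triality.

The operation $d*e=ded=ede$ on $E$ is therefore commutative, idempotent, and self-distributive, and $d*(d*e)=e$. Put $d+e=\sigma*(d*e)$. Then $(E,+)$ is a commutative loop with identity $\sigma$, in which $-e=\sigma*e$ and $d*e=-(d+e)$. It is Moufang, because both $(d+d)+(e+f)$ and $(d+e)+(d+f)$ equal $d*(e*f)$.

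Let $q_1,\ldots,q_m$ generate $Q$. The group $F$ generated by $\sigma,\sigma\rho,q_1\sigma,\ldots,q_m\sigma$ contains $S$ and $Q$, hence $E$. It acts transitively on $E$, because $d$ and $\sigma$ are conjugate in $\langle d,\sigma\rangle$ for every $d\in E$. The subloop of $(E,+)$ generated by $\sigma\rho,q_1\sigma,\ldots,q_m\sigma$ is closed under $*$. So it is $F$-invariant and equals $E$. By the Bruck--Slaby theorem, $\Zc_m(E)=E$.

Conjugation by $d\sigma$ acts on $E$ as the translation $e\mapsto d+e$. Hence, every product of two elements of $E$ acts as an element of $\Mlt(E)$. This applies to $q^\rho$ and $q^{\rho^2}$ for $q\in Q$. Identify $Q$ with $Q\sigma\subseteq E$. Since $(p\sigma)^g=g^{-1}pg^\sigma\sigma$, the elements $q^\rho$ and $q^{\rho^2}$ act on $Q$ as $L_q$ and $R_q$. Thus, every element of $\Mlt(Q)$ is a restriction of an element of $\Mlt(E)$, and every inner mapping of $Q$ is a restriction of an inner mapping of $E$. Consequently, congruence modulo $\Zc_i(E)$ restricts to a congruence of $Q$ with kernel $Q_i=Q\cap\Zc_i(E)$, and the inner mappings of $Q$ act trivially on $Q_{i+1}/Q_i$. So $1=Q_0\leqslant\ldots\leqslant Q_m=Q$ is a central series.
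\end{proof}

\begin{proposition}\label{hyper}
Let $M$ be a Moufang loop such that $M/M^3$ is generated by $n$ elements. Then $\Cm(M)\leqslant\Zc_{n+1}(M)$.
\end{proposition}
\begin{proof}
Let $c\in\Cm(M)$, so that $c^3\in\Zc(M)$. We first pass to an element whose cube is $1$. Let $\langle t\rangle$ be an infinite cyclic group and put
$$
\widehat M=(M\times\langle t\rangle)/\langle(c^3,t^3)\rangle.
$$
Then $M$ embeds in $\widehat M=M\langle t\rangle$, the element $t$ is central, and $\hat c=ct\in\Cm(\widehat M)$ satisfies $\hat c^3=1$. We apply Lemma~\ref{key} to $\widehat M$ and $\hat c$, so $N$ and $K$ now refer to them.

Let $P$ be the subloop of $\widehat M\times M$ generated by $(\hat c,1)$ and all $(x,x)$ with $x\in M$. Every $(a,b)\in P$ satisfies $a\equiv b\pmod N$. Put
$$
H=\{(h,h)\mid h\in M^3\}\leqslant P.
$$
We claim that $H$ is normal in $P$. An inner mapping of $P$ acts on the two components by inner mappings $\varphi,\psi$ of $\widehat M$. Here $\psi$ is a product of translations by elements of $M$, and $\varphi\psi^{-1}$ centralizes $K$ by Lemma~\ref{key}$(ii)$. If $h\in M^3$ then $h\in\widehat M^3$, and $R_h\in K$ by Lemma~\ref{key}$(i)$. Thus, $\varphi\psi^{-1}$ commutes with $R_h$ and fixes $1$, so it fixes $h$. Hence $h\varphi=h\psi\in M^3$, and the claim follows.

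By Lemma~\ref{key}$(iii)$, $(a,b)^3=(b^3,b^3)\in H$ for all $(a,b)\in P$. So $P/H$ has exponent $3$. It is generated by $n+1$ elements, hence has class at most $n+1$ by Lemma~\ref{exp3}.

The natural homomorphism $P\to M\times(P/H)$, whose first component is the projection $(a,b)\mapsto b$, is injective. It takes $(\hat c,1)$ into $1\times(P/H)$, which lies in $\Zc_{n+1}(M\times(P/H))$. Therefore, $(\hat c,1)\in\Zc_{n+1}(P)$. The projection $P\to\widehat M$ is surjective, so $\hat c\in\Zc_{n+1}(\widehat M)$. As $t$ is central, $c\in M\cap\Zc_{n+1}(\widehat M)\leqslant\Zc_{n+1}(M)$.
\end{proof}

If $\Zc(M)=1$ then the whole upper central series is trivial. Hence, we have

\begin{corollary}\label{fg}
A finitely generated Moufang loop with trivial center has trivial commutative center. In particular, Doro's conjecture holds for all finitely generated Moufang loops, and so for all finite ones.
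\end{corollary}

\section{Orders of finite examples}

For $c\in\Cm(M)$, we keep the notation $\theta$, $\alpha_x$ and put $\delta(x,y)=x^{-1}(x\alpha_y)$.

\begin{lemma}\label{delta}
For all $x,y\in M$, the following hold:
\begin{enumerate}
\item[$(i)$] $(c,x,y)=\delta(c(xy),y)$, so the values of $\delta$ are precisely the associators $(c,x,y)$;
\item[$(ii)$] $\delta(x,y)$ commutes with $x$ and with $y$, and $\delta(x,y)^3=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ By Lemma~\ref{alpha}, $(cx)y=c((x\alpha_y)y)=(c(xy))\alpha_y$.

$(ii)$ By (\ref{tr}), $L_{cx}=\theta^{-1}L_x\theta^2=\alpha_x^{-1}L_x\theta$, and similarly $R_{cx}=\alpha_x^{-1}R_x\theta$. Computing $(cx)y$ and $y(cx)$ by these formulas and by Lemma~\ref{alpha}$(iii)$, we get
\begin{equation}\label{swap}
(x\alpha_y)y=x(y\alpha_x^{-1}),\qquad y(x\alpha_y)=(y\alpha_x^{-1})x.
\end{equation}
In other words, $\alpha_y$ and $\alpha_{x^{-1}}$ agree on $xy$ and on $yx$. Putting $v=xy$ in the first case and $v=yx$ in the second, we obtain $v\alpha_y=v\alpha_{yv^{-1}}=v\alpha_{v^{-1}y}$ for all $v,y$. Hence,
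\begin{equation}\label{coset}
x\alpha_y=x\alpha_{x^iyx^j}\quad\text{for all integers}\ i,j.
\end{equation}

Since $[\theta,L_x]=[\theta,R_x]$, the mapping $\theta$ commutes with $T_x$. Both $\theta$ and $\alpha_y$ commute with $L_x^3$. So (\ref{tx}) gives $\alpha_{y^x}=\alpha_y^{T_x}$. Put $a=x\alpha_y$ and $u=\delta(x,y)$. By (\ref{coset}), $a=x\alpha_{y^x}=a^x$. Thus, $a=xu=ux$. Moreover, $a^3=x^3\alpha_y=x^3$, so $u^3=1$.

By (\ref{swap}), $x^{-1}(ay)=(ya)x^{-1}$. Applying $B_x$, we get $((ux)y)x=x(y(xu))$, which by (\ref{mi}) means that $u(xyx)=(xyx)u$. In view of (\ref{coset}), we may replace $y$ with $x^{-1}yx^{-1}$ without changing $u$. Therefore, $uy=yu$.
\end{proof}

\begin{lemma}\label{crit}
Let $X\leqslant\Cm(M)$ be a characteristic subloop of $M$ such that $(c,x,y)\in X$ for all $c\in X$ and $x,y\in M$. Then $X$ is normal.
\end{lemma}
\begin{proof}
For $b,c\in X$ and $v\in M$, Lemma~\ref{alpha}$(iii)$ gives $c(bv)=(c(b\alpha_v^{-1}))v\in Xv$. Hence, $(cx)y=(c,x,y)(c(xy))\in X(xy)$, i.\,e. $(Xx)y\subseteq X(xy)$. The same inclusion for the pair $xy,y^{-1}$ shows that $(Xx)y=X(xy)$. Taking inverses, we get $y(xX)=(yx)X$. Since also $xX=Xx$, the claim follows.
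\end{proof}

\begin{proposition}\label{orders}
A Moufang loop of finite order $m$ with nonnormal commutative center exists if and only if $3^8$ divides $m$.
\end{proposition}
\begin{proof}
If $3^8$ divides $m$, take the direct product of a cyclic group and the loop $\operatorname{M}(\operatorname{B}(3,3),3)$ from \cite{gz}, which has order $3^8$ and nonnormal commutative center.

For the converse, let $M$ be a Moufang loop of least order such that $C=\Cm(M)$ is not normal and $3^8$ does not divide $|M|$. By Corollary~\ref{fg}, $\Zc(M)$ has a subgroup $Z$ of prime order. By minimality, $\Cm(M/Z)$ is normal in $M/Z$. Its preimage $U$ is a normal subloop of $M$ that contains $C$.

Consider the characteristic subloops $C_i=C\cap\Zc_i(M)$. By Proposition~\ref{hyper}, $C_i=C$ for large $i$. Take the least $i$ such that $C_i$ is not normal. Then $X=C_{i-1}$ is normal. By Lemmas \ref{delta}$(i)$ and \ref{crit}, we can fix $c\in C_i$ for which some value of $\delta$ is outside $C_i$. All values of $\delta$ lie in $\Zc_{i-1}(M)$. So some value is outside $C$, and $\delta(x,y)\in C$ iff $\delta(x,y)\in X$.

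Write $x\sim y$ if $\delta(x,y)\in C$. This means that $\alpha_y$ fixes $x$ modulo $X$. Hence, for each $y$, the set $\{x\mid x\sim y\}$ is a subloop. By Lemma~\ref{alpha}$(iv)$ applied to $M/X$, the relation $\sim$ is symmetric. We will reach a contradiction by showing that $x\sim y$ for all $x,y$.

Let $N$ be the product of $Z$ and the normal closure of $c$. Then $N\leqslant U$ is normal in $M$ and contains all values of $\delta$. For $u\in N$, define $\chi_u\colon M\to Z$ by $\chi_u(z)=[u,z]$. By Lemma~\ref{key}$(ii)$, $R_u$ commutes with $L_z^3$, so (\ref{tx}) gives $R_{u^z}=R_u^{T_z}$, i.\,e. $(vu)^z=v^zu^z$ for all $v$. Therefore, $u\mapsto\chi_u$ is a homomorphism from $N$ to the abelian group of functions $M\to Z$. Its kernel is $N\cap C$.

If $u=\delta(x,y)$ then $u^3=1$, so $\chi_u^3=1$, and $T_u$ is an automorphism by (\ref{tx}). As $zT_u=z\chi_u(z)^{-1}$, the function $\chi_u$ is a homomorphism. Hence, all $\chi_{\delta(x,y)}$ generate a group $\Xi$ of homomorphisms $M\to Z$, which is elementary abelian of order $3^r$ with $r\geqslant1$. In particular, $|Z|=3$. Let $D$ be the intersection of the kernels of all elements of $\Xi$. Then $M/D$ is elementary abelian of order $3^r$. The normal subloop $D$ contains $c$ and $Z$, so $N\leqslant D$.

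We have
$$
|M|=|M/D|\cdot|D/N|\cdot|N/(N\cap C)|\cdot|(N\cap C)/Z|\cdot|Z|.
$$
The third factor is divisible by $|\Xi|=3^r$. Since $c\notin\Zc(M)$ and $c^3\in\Zc(M)$, the order of $cZ$ is divisible by $3$. The order of an element of a finite Moufang loop divides the order of the loop, so the fourth factor is divisible by $3$. Thus, $3^{2r+2}$ divides $|M|$, which forces $r\leqslant2$.

If the images of $x$ and $y$ generate $M/D$ then $x\sim y$, because $\chi_{\delta(x,y)}$ is trivial on $D$ and, by Lemma~\ref{delta}$(ii)$, on $x$ and $y$. Fix $y\notin D$. If $r=1$, it follows that $x\sim y$ for all $x$. If $r=2$, it follows that $x\sim y$ for all $x$ outside the proper subloop $\langle y\rangle D$. The complement of a proper subloop generates $M$, so again $x\sim y$ for all $x$. By symmetry, for every $x$, the subloop $\{y\mid y\sim x\}$ contains the complement of $D$ and so equals $M$. This is the desired contradiction.
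\end{proof}

\begin{corollary}
The least order of a Moufang loop whose commutative center is not normal is $3^8$.
\end{corollary}

We finish with a remark on Proposition~\ref{hyper}. For $n\geqslant2$, the free commutative Moufang loop of rank $n$ has class exactly $n-1$, see \cite{ben,mal}. So the index $n+1$ cannot be lowered by more than $2$. We have not determined its best possible value.

\end{document}
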